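# Polarons at Finite Doping in the Three-Band Peierls-Hubbard Model: A Rigorous Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adiabatic three-band Peierls-Hubbard model of a CuO₂ plane on lattices of arbitrary size and at finite doping. The energy is minimized over all oxygen displacements along the bonds that do not reverse the sign of a hopping. The Cu-O hopping is assumed small compared with the two charge-transfer energies, whose ratio is arbitrary. For an explicit range of the electron-lattice coupling, and any doping below 1/2, we prove that every ground state with $M$ doped holes contains exactly $M$ small polarons. Each is a fully contracted CuO₄ plaquette holding a Zhang-Rice singlet. With the ions frozen, the doped system has a charge gap. The chemical potential lies inside the gap of the parent insulator and is independent of $M$, up to higher-order corrections, from the first hole on. For weaker coupling, where the contraction is partial, we bound its variation explicitly.

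## I. Introduction

A hole doped into a CuO₂ plane binds to a Cu spin and forms the Zhang-Rice (ZR) singlet [1]. The binding grows with the Cu-O hopping, so the singlet pulls its four oxygens inward and can trap itself. Inhomogeneous Hartree-Fock calculations for the three-band Peierls-Hubbard model found such polarons [2].

Dobry, Greco, Lorenzana and Riera [3] went beyond mean field. They diagonalized a Cu₄O₈ cluster with one doped hole for two prescribed displacement patterns, and found a self-trapped singlet above a critical coupling. They left the size dependence open. They also asked whether polarons can account for the pinning of the chemical potential reported in photoemission [4].

Lorenzana and Dobry later relaxed all the oxygens of a small cluster, and suggested that polaron formation is inhibited at higher doping [5]. One hole in the Holstein $t$-$J$ model has been studied on up to 20 sites [6]. Finite densities have been simulated in three-orbital models without Hubbard repulsion [7]. The rigorous many-polaron results known to us concern on-site (Holstein) coupling and proceed by continuation from zero hopping [8].

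Two obstacles remain for the three-band model. The lattice couples to the hopping itself, so the trapping energy and the kinetic energy of a singlet are of the same order. Moreover, the spin background has an extensive and unknown energy, so even a small error per site can hide the energy of a hole.

In this paper we determine the charge and lattice structure of the ground states in the ZR regime, uniformly in the volume. Section II states the results. Section III derives an effective Hamiltonian for an arbitrary deformation. In Section IV a bound on how an oxygen hole shares singlets between two Cu spins gives the energy at all dopings up to 1/2. Section V turns this bound into a site-by-site description. Section VI excludes free carriers by adapting Grover's recent proof of the Mott gap [9]. The chemical potential and the spectra are treated in Section VII.

## II. The Model, Parameters and Main Results

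We use the Hamiltonian of Ref. [3], in units $t_{pd}=1$. The Cu sites $i$ form an $L\times L$ torus, with $L\ge4$ even and $N=L^2$. Each oxygen $j$ lies between two Cu sites $i,i'$. Let $x_{ij}=-x_{i'j}$ be $\alpha/t_{pd}$ times its displacement toward $i$, and put $x_j=|x_{ij}|$. The hoppings are $t_{ij}=1+x_{ij}$, and

$$
H(x)=\sum_{\langle ij\rangle\sigma}t_{ij}(d^\dagger_{i\sigma}p_{j\sigma}+{\rm h.c.})+\Delta\sum_jn_j+U_d\sum_iD_i+U_p\sum_jD_j+U_{pd}\sum_{\langle ij\rangle}n_in_j+\frac1{2\lambda}\sum_jx_j^2 .\tag{1}
$$

Here $D=n_\uparrow n_\downarrow$ and $\lambda=\alpha^2/Kt_{pd}$. We impose $x_j\le1$: a stretched bond may lose its hopping but may not reverse it. There is no other restriction on $x$.

Let $E(x,M)$ be the lowest energy with $N+M$ holes, and $E(M)=\min_xE(x,M)$. A ground state is a minimizing $x$ together with any lowest eigenvector. Define

$$
\Delta_1=\Delta+2U_{pd},\quad \Delta_2=U_d-\Delta_1,\qquad t_1=\frac1{\Delta_1},\quad t_2=\frac1{\Delta_2},\quad t_3=\frac1{\Delta_1+U_p},
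$$

$$
\tau=\tfrac12(t_1+t_3)+2t_2,\qquad k\tau=\frac1{2\lambda}-2t_1 .\tag{2}
$$

We assume $\Delta_1,\Delta_2>0$ and $U_p\ge1\ge U_{pd}\ge0$. The small parameter is $\tau$, and $t_1+2t_2\le2\tau$.

The number $k$ is the stiffness of the lattice after softening by covalency, an effect noted for one plaquette in Ref. [5]. An isolated singlet prefers the displacement $x_0$ and has the energy $\mu_*$, where

$$
x_0=\begin{cases}1,&k\le2,\\ 1/(k-1),&k\ge2,\end{cases}\qquad \mu_*=\Delta_1-4\tau\,[(1+x_0)^2-kx_0^2].\tag{3}
$$

The *plaquette* of $i$ consists of that Cu and its four oxygens. Its ZR state $|Z\rangle$ is the singlet of one hole in $d_i$ and one in $\frac12\sum_jp_j$.

**Theorem 1.** *Fix $\gamma\in(0,\frac12)$, and let $k_s=(2t_3+4t_2)/\tau\le2$. There are $\tau_0,c,C>0$, depending only on $\gamma$, with the following property. Suppose $\tau\le\tau_0$, $\gamma\le k\le k_s-\gamma$ and $0\le M\le(\frac12-\gamma)N$. Then, for every $L$ and every ground state:*

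*(a) There is a set $X$ of exactly $M$ Cu sites, no two adjacent, whose oxygens all have $x_{ij}=1$. Every other oxygen has $x_j\le C\sqrt\tau$.*

*(b) Each plaquette of $X$ holds exactly two holes with total spin zero. It is in the state $|Z\rangle$ with probability at least $1-C\tau$.*

*(c) $|E(M)-E(M-1)-\mu_*|\le C\tau^2$ if $M\ge1$.*

*(d) With $x$ frozen, $E(x,M+m)\ge E(M)+\mu_*m+c\tau|m|$ for every integer $m$.*

Apart from the margin $\gamma$, the range of couplings is

$$
\frac1{4(t_1+t_3+2t_2)}<\lambda<\frac{\Delta_1}4 .
$$

For $\Delta_1=\Delta_2=U_p$ this reads $\Delta_1/14<\lambda<\Delta_1/4$. The upper end is sharp, because the undoped lattice itself distorts there (Section IV).

The second theorem reaches weaker couplings, for which $x_0<1$.

**Theorem 2.** *For small $\tau$, $0<k\le3$ and $0\le M\le N/2$,*

$$
-4(1-x_0)^2\tau M-C\tau^2N\ \le\ E(M)+4t_1N-\mu_*M\ \le\ 2(1-x_0)^2\tau M+C\tau^2N,\tag{4}
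$$

*with an absolute constant $C$. If $k\le2$, then for every $M$*

$$
E(M)+4t_1N\ge\tfrac12\mu_*N+(\Delta_1-8\tau)(M-\tfrac12N)-C\tau^2N.\tag{5}
$$

Below, $c$ and $C$ denote positive constants that depend at most on $\gamma$, and $\tau$ is always small enough.

## III. Effective Hamiltonian for an Arbitrary Deformation

Let $v_i$ project on an empty Cu site, and put $q_i=n_i-1=D_i-v_i$. The number of doped holes is $\hat M=\sum_jn_j+\sum_iq_i$. With $V$ the hopping term,

$$
H=\Delta_1\hat M+H_0+W+V+\frac1{2\lambda}\sum_jx_j^2,
$$

$$
H_0=\sum_i(\Delta_1v_i+\Delta_2D_i)+U_p\sum_jD_j,\qquad W=U_{pd}\sum_{\langle ij\rangle}q_in_j .
$$

We call an empty Cu, or any doubly occupied site, a *defect*. Each defect costs at least 1 in $H_0$. For a set $\Gamma$ of sites, $H_{0,\Gamma}$ is the part of $H_0$ on $\Gamma$, and $\Pi_\Gamma$ projects on the states with no defect in $\Gamma$. We write $\Pi_i$ when $\Gamma$ is the plaquette of $i$.

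Let $P_{ij}$ project on the singlet with one hole on $i$ and one on $j$. Acting on a singly occupied Cu, define

$$
A_i=\sum_{j\sigma}t_{ij}d^\dagger_{i\sigma}p_{j\sigma},\qquad B_i=\sum_{j\sigma}t_{ij}p^\dagger_{j\sigma}d_{i\sigma},\qquad G_i=\sum_jt_{ij}^2,
$$

$$
g_i=\Pi_i\Big[t_1(G_i-B_i^\dagger B_i)-t_2A_i^\dagger A_i+2(t_1-t_3)\sum_jt_{ij}^2P_{ij}\Big]\Pi_i .\tag{6}
$$

This is the usual second-order spin-hole Hamiltonian [1,10]. It vanishes when the four oxygens are empty. We need it with local error bounds, in the manner of Ref. [11].

**Lemma 1.** *Let $\mu=\Delta_1-\nu\tau$ with $0<\nu\le17$, and $\Omega=H-\mu\hat M$. There is an anti-Hermitian $S(x)$, a sum of hopping terms of norm at most $C\tau t_{ij}$, such that*

$$
e^S\Omega e^{-S}=-4t_1N+\tau\sum_j(\nu n_j+kx_j^2)+\sum_ig_i+H_0+Y+\mathcal R .\tag{7}
$$

*The operator $Y$ is a sum of terms $Y_\Gamma$ of bounded range, boundedly many per site, with $\Pi_\Gamma Y_\Gamma\Pi_\Gamma=0$. For any fixed $\theta>0$,*

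$$
\pm Y_\Gamma\le\theta H_{0,\Gamma}+C_\theta\tau^2 .\tag{8}
$$

*The operator $\mathcal R$ is a sum of local terms, and those involving any given site have total norm at most $C\tau^2$. The derivatives of $Y$ and $\mathcal R$ with respect to one displacement obey the same bounds.*

*Proof.* Classify the hops by the change of $(n_i,n_j)$. Let $V_0$ contain the hops $(2,1)\leftrightarrow(1,2)$. Write the rest as $V_1=\sum_a(T_a+T_a^\dagger)$, where $T_a$ is one of

$$
(1,0)\to(0,1),\qquad(1,1)\to(0,2),\qquad(1,1)\to(2,0)
$$

on one bond. These raise $H_0$ by $\omega_a=\Delta_1$, $\Delta_1+U_p$ and $\Delta_2$ respectively. Take $S=\sum_a(T_a-T_a^\dagger)/\omega_a$, so that $[S,H_0]=-V_1$. Then

$$
e^S(H_0+W+V)e^{-S}=H_0+W+V_0+\tfrac12[S,V_1]+[S,V_0+W]+\mathcal R,
$$

$$
\mathcal R=\sum_{n\ge2}\frac1{n!}\,{\rm ad}_S^n\Big(\frac n{n+1}V_1+V_0+W\Big).
$$

At most $C^nn!$ nonzero $n$-fold commutators of bond terms involve a given site. Each has norm at most $(C\tau)^n$ and is a product of at most $n+1$ hoppings. This bounds $\mathcal R$ and its derivatives.

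Between defect-free states, $\frac12[S,V_1]$ contains only processes in which the second hop repairs the Cu site altered by the first. If the first hop doubly occupies an oxygen, the second must come back from that oxygen. These processes sum to $g_i-t_1G_i\Pi_i$ on each plaquette. Since $\sum_iG_i=4N+2\sum_jx_j^2$, we obtain the explicit terms of (7).

We put everything else into $Y$. Since $\Delta_2U_p\ge2/\tau$, the Schwarz inequality bounds a bond term of $V_0$ by $C\sqrt\tau\,H_{0,\Gamma}$. A bond term of $W$ is bounded by $C\tau H_{0,\Gamma}$. The remaining terms are the rest of the two commutators, $t_1G_i(1-\Pi_i)$ and $\nu\tau q_i$. Each has norm at most $C\tau$ and a vanishing defect-free block. Its expectation is therefore at most $C\tau\langle1-\Pi_\Gamma\rangle^{1/2}$ in modulus, which gives (8). The same arguments apply to the derivatives. ∎

## IV. Stability of the Polaron Gas

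We first bound $g_i$. The orbital $G_i^{-1/2}\sum_jt_{ij}p_j$ can be empty, form a singlet with the Cu spin, form a triplet with it, or be doubly occupied. In these four cases

$$
A_i^\dagger A_i/G_i=0,\,2,\,0,\,1,\qquad B_i^\dagger B_i/G_i=1,\,2,\,0,\,0 .
$$

Hence $B_i^\dagger B_i\le G_i+\frac12A_i^\dagger A_i$. Put $\mathcal A_i=\frac12\Pi_iA_i^\dagger A_i\Pi_i$, so that $0\le\mathcal A_i\le G_i$.

The contribution of one bond to $A_i$ has square $2t_{ij}^2P_{ij}$ on defect-free states. For any weights $w_{ij}>0$, the Schwarz inequality therefore gives

$$
\mathcal A_i\le R_i\sum_jw_{ij}P_{ij},\qquad R_i=\sum_jt_{ij}^2/w_{ij}.\tag{9}
$$

The same argument with $w_{ij}=t_{ij}^2$ gives $\mathcal A_i\le4\sum_jt_{ij}^2P_{ij}$. Inserting these bounds in (6), we find

$$
g_i\ge-\tau\mathcal A_i .\tag{10}
$$

When the four displacements equal $x$, direct substitution gives $\langle Z|g_i|Z\rangle=-4\tau(1+x)^2$, so (10) is saturated by $|Z\rangle$.

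We now choose the weights. Each oxygen has a short bond with hopping $t=1+x_j$ and a long bond with $t'=1-x_j$. (If $x_j=0$, label them arbitrarily.) For a parameter $b\in[\frac43,2]$, give them the weights

$$
w=\frac{t^2}{t^2+t'^2/b},\qquad w'=\frac{t'^2}{t'^2+bt^2/4}.
$$

A short bond then contributes $t^2+t'^2/b$ to $R_i$. A long bond contributes $t'^2+bt^2/4$, which is at most $b$. We keep this value when $t'=0$, and (9) remains valid.

**Lemma 2.** *With these weights, for every $\nu>0$,*

$$
w_{ij}P_{ij}+w_{i'j}P_{i'j}\le n_j,\qquad g_i\ge-\tau\Big[\nu\sum_jw_{ij}P_{ij}+(R_i-\nu)_+\Big].\tag{11}
$$

*Proof.* The first inequality is a weighted three-spin bound of the type introduced by Anderson [12]. It is trivial unless $i$, $j$ and $i'$ are all singly occupied. In that case the two singlets have squared overlap $1/4$, so the nonzero eigenvalues solve $z^2-(w+w')z+\frac34ww'=0$. Our weights satisfy $(1-w)(1-w')=ww'/4$. The roots are therefore $1$ and $\frac34ww'$.

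If $R_i\le\nu$, the second inequality follows from (9) and (10). Otherwise, apply (9) to $(\nu/R_i)\mathcal A_i$, and apply $\mathcal A_i\le G_i\le R_i$ to the remainder. ∎

Summing (11) and using Lemma 1, we obtain for all $x$ and $M$

$$
E(x,M)\ge-4t_1N+(\Delta_1-\nu\tau)M+\tau\Big[k\sum_jx_j^2-\sum_i(R_i-\nu)_+\Big]-C\tau^2N.\tag{12}
$$

The bracket is a function of the displacements alone. The spin background has dropped out.

*Proof of Theorem 2.* Let $y_i=\sum_j(x_{ij})_+^2\le4$, so that $\sum_iy_i=\sum_jx_j^2$. The bracket in (12) is nonnegative whenever $R_i\le\nu+ky_i$ for all $i$.

Suppose $k\le2$, and take $b=2$. A short bond contributes $2+2x_j^2-\frac12(1-x_j)^2$. Hence

$$
R_i\le8+2y_i=(16-4k)+ky_i-(2-k)(4-y_i).\tag{13}
$$

The choice $\nu=16-4k$ gives the lower bound in (4). The choice $\nu=8$, with $\sum_jx_j^2\le2N$, gives (5).

Suppose $2\le k\le3$, and take $b=\nu/4=1+x_0+(1-x_0)^2$, which lies in $[\frac74,2]$. We have

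$$
(1+x)^2-kx^2=1+x_0-\frac{(x-x_0)^2}{x_0},\qquad \frac{(1-x)^2}{1+x_0}\le(1-x_0)^2+\frac{(x-x_0)^2}{x_0},
$$

the second by the Schwarz inequality. Since $b\ge1+x_0$, a short bond contributes at most $b+kx_j^2$. This gives the lower bound again.

For the upper bound we evaluate (7) in a trial state. Choose $M$ sites of one sublattice, displace their oxygens inward by $x_0$, and put these plaquettes in the state $|Z\rangle$. Leave the other oxygens empty and undisplaced, and the other Cu sites singly occupied. Each chosen plaquette contributes $\mu_*$.

For any other Cu site, the terms of $g_i$ that move a hole have zero expectation. The remaining terms are $\sum_jt_{ij}^2[t_1n_j-2(t_2+t_3)P_{ij}]$. They add at most $t_1(1-x_0)^2\le2\tau(1-x_0)^2$ per polaron. ∎

Two special cases of (12), both with $b=2$, are useful.

At $x=0$ we have $R_i=6$, so an undistorted lattice pays at least $\Delta_1-6\tau$ per hole, up to the error term. For $x_0>2-\sqrt2$ the upper bound in (4) is lower than this. The lattice then distorts at every doping $\tau\ll M/N\le\frac12$.

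Also, $R_i\le16$ always. Taking $\nu=16$, and comparing with a trial state with empty oxygens, gives

$$
E(x,0)=-4t_1N+k\tau\sum_jx_j^2+O(\tau^2N)
$$

for every $x$. The undoped lattice thus loses its stability at $k=0$, that is, at $\lambda=\Delta_1/4$ to leading order.

## V. Local Structure of the Ground States

The error $C\tau^2N$ says nothing about a single site or a single hole. We now remove it. From here on we assume the hypotheses of Theorem 1 on $\tau$ and $k$, and take $b=2$. In particular $\gamma\le k\le2-\gamma$.

Let $\eta>0$ be a small constant, fixed below. For a set $X$ of mutually nonadjacent Cu sites, let $\mathcal C_X$ be the set of displacements such that

- $x_{ij}\ge1-\eta$ for all four oxygens of each $i\in X$;
- $x_{ij}\le1-\eta$ for at least one oxygen of each $i\notin X$.

These compact sets cover all configurations. Put $\nu_*=16-4k$ and $\zeta=\gamma\eta/8$. We restrict $\mu$ to $|\mu-\mu_*|\le\zeta\tau$, which means $|\nu-\nu_*|\le\zeta$. Let $\Omega_X$ be the minimum of $\langle\Omega\rangle$ over $x\in\mathcal C_X$ and over states with any number of holes.

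**Lemma 3.** *Every minimizer defining $\Omega_X$ has the displacements described in Theorem 1(a), and satisfies Theorem 1(b), for this set $X$. If $X$ and $X'$ differ only within a ball of radius $r\ge1$, then*

$$
\big|\Omega_{X'}-\Omega_X-(\mu_*-\mu)(|X'|-|X|)\big|\le C\tau^2r^2 .\tag{14}
$$

*Proof.* We work with the transformed operator (7).

**Cells.** Divide the lattice into cells $z$. These are the plaquettes of $X$, the other Cu sites, and the other oxygens, which we call *free*. The reference state of a plaquette is $|Z\rangle$ with all four displacements equal to 1. That of a Cu site is singly occupied. That of a free oxygen is empty and undisplaced.

For a plaquette put $\xi=\sum_j(1-x_{ij})$. We measure the departure from the reference state by

$$
\Phi_z=H_{0,z}+\tau\times\begin{cases}\xi+1-|Z\rangle\langle Z|&\text{(plaquette)},\\0&\text{(Cu site)},\\n_j+x_j^2&\text{(free oxygen)}.\end{cases}
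$$

We claim that

$$
e^S\Omega e^{-S}=-4t_1N+(\mu_*-\mu)|X|+\sum_z\Omega_z+\mathcal R,
$$

where each $\Omega_z$ involves only cells within a fixed distance $\rho$ of $z$, and

$$
c\,\Phi_z-C\tau^2\ \le\ \Omega_z\ \le\ C\sum_{|z'-z|\le\rho}\Phi_{z'}+C\tau^2 .\tag{15}
$$

Set $\nu'=\nu_*-2\zeta$ and $k'=k-\zeta$. Assign to the three kinds of cell the terms

$$
\begin{aligned}
\text{Cu site:}\quad&g_i+\tau\Big[\nu'\sum_jw_{ij}P_{ij}+k'y_i\Big],\\
\text{free oxygen:}\quad&\tau\Big[\nu n_j-\nu'\sum_iw_{ij}P_{ij}+\zeta x_j^2\Big],\\
\text{plaquette:}\quad&g_i+\tau\Big[\sum_j(\nu n_j+kx_j^2-\nu'w_{i'j}P_{i'j})-(\nu-\nu_*)\Big].
\end{aligned}
$$

Assign each $Y_\Gamma+\theta H_{0,\Gamma}$ to a nearby cell. Take $\theta$ so small that every cell keeps at least half of its own $H_{0,z}$, and include that part in $\Omega_z$. These terms add up as claimed. By (8), it remains to check (15) for the three displayed expressions together with the retained part of $H_0$.

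**Cu sites and free oxygens.** For $i\notin X$ we have $4-y_i\ge\eta$. Then (13) gives $R_i\le\nu_*+ky_i-8\zeta\le\nu'+k'y_i$. By Lemma 2 the Cu term is nonnegative. The same lemma shows that the oxygen term is at least $\zeta\tau(n_j+x_j^2)$.

The upper bounds follow from two facts. Setting to zero the hoppings toward neighboring plaquettes changes the Cu term by at most $C\tau$ times the sum of their $\xi$. After this change, $g_i$ annihilates the states in which its free oxygens are empty.

**Plaquettes.** The terms $P_{i'j}$ have norm at most $C\tau\xi^2$. Let $F(x)$ be the rest of the plaquette term, plus $\frac14H_{0,z}$. At $\xi=0$, on defect-free states with $n$ oxygen holes,

$$
F=g_i+\tau[\nu(n-1)+16].
$$

For $n=0$ this equals $(16-\nu)\tau\ge3\gamma\tau$. For $n\ge2$ it is at least $\nu\tau$, by (10). For $n=1$ it is at least $16\tau(1-|Z\rangle\langle Z|)$, and it annihilates $|Z\rangle$. States with a defect have $F\ge\frac14-C\tau$. Thus $|Z\rangle$ is a zero-energy ground state with a gap $c\tau$, where $c$ does not depend on $\eta$.

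For $\xi>0$, $F$ changes by at most $C\tau\xi$ in norm. By symmetry and the formula following (10),

$$
\langle Z|F|Z\rangle=(4-2k)\tau\xi+O(\tau\xi^2).\tag{16}
$$

If $p=1-\langle\,|Z\rangle\langle Z|\,\rangle$ is the weight of a state outside $|Z\rangle$, it follows that

$$
\langle F\rangle\ge\tau\,[\,cp+2\gamma\xi-C\xi^2-C\xi\sqrt p\,].
$$

Since $\xi\le4\eta$, we can fix $\eta$ so that the right side is at least $c'\tau(p+\xi)$, even after subtracting the $P_{i'j}$ terms. The upper bound is immediate. This proves (15).

**Local comparison.** We use a lattice version of Widman's hole-filling argument [13]. Take a minimizer and a cell. Let $f(r)$ be the sum of $\langle\Phi_z\rangle$ over the cells within distance $r$ of that cell.

Discard the state and displacements of these cells, and replace them by the reference ones. The new displacements still lie in $\mathcal C_X$. The new state may be mixed and may contain a different number of holes, which is allowed. Expectations of terms supported elsewhere do not change.

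By (15), the terms $\Omega_z$ within distance $r+\rho$ summed to at least $cf(r)-C\tau^2r^2$ before the replacement. Afterwards they sum to at most $C[f(r+2\rho)-f(r)]+C\tau^2r^2$. The expectation of $\mathcal R$ changes by at most $C\tau^2r^2$. Minimality therefore gives

$$
f(r)\le\vartheta f(r+2\rho)+C\tau^2r^2,\qquad\vartheta<1,
$$

with $\vartheta$ independent of $L$. As $f$ is bounded, iteration from $r=1$ yields

$$
\langle\Phi_z\rangle\le C\tau^2\quad\text{for every cell }z.\tag{17}
$$

Free oxygens therefore have $x_j^2+\langle n_j\rangle\le C\tau$, and plaquettes have $\xi+p\le C\tau$.

**Complete contraction.** Differentiate the energy, at fixed transformed state, with respect to the inward displacement of one plaquette oxygen $j$. By the calculation behind (16), the plaquette gives $-(4-2k)\tau+O(\tau^{3/2})$.

The term $g_{i'}$ of the neighboring Cu is a quadratic form in its four hoppings. Each term of its derivative either contains a hopping toward a plaquette, which is $O(\tau)$, or moves a hole to or from a free oxygen. By (17) it contributes $O(\tau^{3/2})$. The derivatives of $Y$ and $\mathcal R$ contribute $O(\tau^2)$. The total is negative, so $x_{ij}=1$.

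No hopping now connects a plaquette of $X$ to the rest. Its hole number and total spin therefore commute with $\Omega$ and with $S$. Each component of the minimizer with definite values of these quantities is again a minimizer and obeys (17). The values must then be those of $|Z\rangle$. Undoing the transformation changes the expectation of $|Z\rangle\langle Z|$ by $O(\tau)$. This proves (b).

**Changing $X$.** Take a minimizer for $X$. Replace a slightly enlarged ball, made of whole cells for both sets, by the reference state for $X'$. By (15) and (17), the affected terms $\Omega_z$ total $O(\tau^2r^2)$ both before and after. The same bound holds for the change in $\mathcal R$. This gives one half of (14), and exchanging $X$ and $X'$ gives the other. ∎

## VI. Absence of Free Carriers

Lemma 3 still allows a few delocalized carriers outside the plaquettes. We exclude them now.

**Lemma 4.** *Every minimizer defining $\Omega_X$ has exactly $|X|$ doped holes.*

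The proof follows Grover's method for the one-band Hubbard model [9]; an earlier winding argument for bosons appears in Ref. [14]. Here the chemical potential lies only $O(\tau)$ below the oxygen level. We therefore have to treat the oxygen spins and $U_{pd}$ without losing a constant factor.

*Proof.* Fix the minimizing $x$ and return to the untransformed $\Omega$. Its lowest eigenvalue is $\Omega_X$. The charge

$$
Q=\sum_{i\notin X}q_i+\sum_{j\ {\rm free}}n_j
$$

is conserved. We must show that $Q=0$ in every ground state.

**Loops.** Let $\mathcal P_m$ project on $Q=m\ne0$. Expand ${\rm Tr}\,\mathcal P_me^{-\beta\Omega}$ in the hops on the bonds of the free oxygens. In finite volume this expansion converges absolutely.

In each history, call a *strand* a maximal interval of imaginary time during which one of the following holds: a free oxygen spin-orbital is occupied, a Cu site outside $X$ is doubly occupied, or such a site is empty. Orient the first two kinds forward in time and the third backward.

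Every hop joins one end of an oxygen strand to one end of a Cu strand, consistently with these orientations. The strands therefore form closed loops $\ell$. Their winding numbers $\omega(\ell)$ around the time circle add up to $m$. Consequently

$$
m\,{\rm Tr}\,\mathcal P_me^{-\beta\Omega}=\sum_\ell\omega(\ell)\,\mathcal W(\ell),\tag{18}
$$

where $\mathcal W(\ell)$ sums the histories containing $\ell$. The sum over $\ell$ includes the integrals over its hopping times.

Between two successive hopping times of $\ell$, let $\Lambda$ project on the occupations prescribed by its current strands. The other hops cannot alter these occupations. They resum to $\Lambda e^{-s\Lambda\Omega\Lambda}$, where $s$ is the length of the interval.

**Cost of a strand.** On the range of $\Lambda$, we claim that $\Lambda\Omega\Lambda$ is at least $\Omega_X$ plus the following cost for each current strand:

$$
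\epsilon_O=\nu\tau-C\tau^2,\qquad\epsilon_v=\Delta_1-C,\qquad\epsilon_D=\Delta_2 .\tag{19}
$$

The three values refer to oxygen, empty-Cu and doubly-occupied-Cu strands.

To see this, make each prescribed Cu site singly occupied with spin up, and then empty each prescribed oxygen spin-orbital. This map is isometric. Hops that touch a prescribed occupation have zero expectation before and after, and the other hops commute with the map. Each Cu step lowers the diagonal energy by at least $\epsilon_v$ or $\epsilon_D$. Each oxygen step lowers it by at least $\nu\tau-v_i-v_{i'}$.

It remains to bound below $\Omega'=\Omega-\sum_i\theta_iv_i$, where $\theta_i\le8$ counts the oxygen strands next to $i$. In a ground state of $\Omega'$, the operator $O=d^\dagger_{i\uparrow}v_i$ satisfies

$$
0\le\langle O^\dagger[\Omega',O]\rangle\le-(\Delta_1-C)\langle v_i\rangle+C\langle v_i\rangle^{1/2}.
$$

So $\langle v_i\rangle\le C\tau^2$, and $\Omega'\ge\Omega_X-C\tau^2\sum_i\theta_i$. This proves (19).

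**Spin sums.** We sum over the spins of the oxygen strands of $\ell$ before taking norms. Attach an auxiliary two-level label to each current oxygen strand. The evolution between hops is block diagonal in these labels and obeys (19) in each block. Blocks in which two strands coincide are set to zero.

The hop that starts an oxygen strand becomes the map

$$
\psi\mapsto t_{ij}\sum_\sigma|\sigma\rangle\otimes p^\dagger_{j\sigma}d_{i\sigma}\psi .
$$

Its norm is at most $t_{ij}\sqrt{n_i}$, with $n_i$ evaluated before the hop. The hop that ends an oxygen strand is the adjoint of such a map. By Lemma 3, $t_{ij}\le\bar t=1+C\sqrt\tau$. The two ends of an empty-Cu strand thus give a factor $\bar t^2$, and those of a doubly occupied one give $2\bar t^2$. The trace contributes a dimension factor $C_L$ that does not depend on $\beta$.

**Sum over loops.** The number $|\omega(\ell)|$ is at most the number of times $\ell$ crosses time zero. We may therefore bound (18) by a sum over loops rooted at such a crossing. The total duration of a winding loop is at least $\beta$. We extract a factor $e^{-\gamma\tau\beta}$ by lowering every cost in (19) by $\gamma\tau$.

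The durations of all pieces except the last serve as integration variables, and we bound the weight of the last piece by 1. From each oxygen there are eight routes O–Cu–O. Dropping all constraints, we obtain a geometric series with ratio

$$
\frac{8\bar t^2}{\epsilon_O-\gamma\tau}\Big[\frac1{\epsilon_v-\gamma\tau}+\frac2{\epsilon_D-\gamma\tau}\Big]\le(1+C\sqrt\tau)\,\frac{8(t_1+2t_2)}{(\nu-\gamma)\tau}.
$$

The hypothesis $k\le k_s-\gamma$ says precisely that $\nu_*\tau\ge8(t_1+2t_2)+4\gamma\tau$. Since $\zeta\le\gamma$, the ratio is less than 1 for small $\tau$. Hence

$$
{\rm Tr}\,\mathcal P_me^{-\beta\Omega}\le C'e^{-\beta(\Omega_X+\gamma\tau)},
$$

with $C'$ independent of $\beta$. Letting $\beta\to\infty$ shows that no ground state has $Q\neq0$. ∎

## VII. Chemical Potential and Spectra

*Proof of Theorem 1.* Put $E_X=\min_{x\in\mathcal C_X}E(x,|X|)$. Lemma 4 gives $\Omega_X=E_X-\mu|X|$. Thus, for all $x\in\mathcal C_X$ and all $M'$,

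$$
E(x,M')\ge E_X+\mu(M'-|X|).
$$

Choosing $\mu=\mu_*\pm\zeta\tau$ according to the sign of $M'-|X|$, we get

$$
E(x,M')\ge E_X+\mu_*(M'-|X|)+\zeta\tau\big|M'-|X|\big| .\tag{20}
$$

Let $E^*(M')$ be the minimum of $E_X$ over $|X|=M'$. Removing one site from an optimal set and using (14) gives

$$
E^*(M')-E^*(M'-1)\ge\mu_*-C\tau^2\qquad(1\le M'\le N/2).\tag{21}
$$

If $|X|\le(\frac12-\gamma)N$, a site can also be added by a local change. Take an even integer $l\ge2/\gamma$. By averaging, some square of side $l+2$ contains at most $(\frac12-\gamma)(l+2)^2<l^2/2$ sites of $X$. Remove them, and put back one more than were removed, on a checkerboard in the inner square of side $l$. If $L\le l+2$, use a checkerboard on the whole torus instead. By (14),

$$
E^*(M'+1)-E^*(M')\le\mu_*+C\tau^2\qquad\big(M'\le(\tfrac12-\gamma)N\big).\tag{22}
$$

Now take a ground state with $M$ doped holes, and choose $X$ with $x\in\mathcal C_X$. Equations (20)–(22) give

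$$
E(M)\ge E^*(M)+(\zeta\tau-C\tau^2)\big|M-|X|\big| .
$$

On the other hand, $E(M)\le E^*(M)$. Hence $|X|=M$ and $E(M)=E_X=E^*(M)$. The ground state is then a minimizer for $\Omega_X$, and Lemma 3 gives (a) and (b). Equations (21) and (22) give (c), and (20) gives (d). ∎

For $M=0$, part (d) places $\mu_*$ strictly inside the single-particle gap of the parent insulator. Part (c) shows that the chemical potential stays there as holes are added.

For weaker coupling we use Theorem 2. In the thermodynamic limit the energy per cell is convex in the doping $n=M/N$. Comparing its slope with the chords to $n=0$ and $n=\frac12$, we find from (4), for $0<n<\frac12$,

$$
-\frac{C\tau^2}n\ \le\ \mu(n)-\mu_*+4(1-x_0)^2\tau\ \le\ \frac{6(1-x_0)^2\tau+C\tau^2}{1-2n}.
$$

The allowed window closes quadratically as $x_0\to1$. For $k<2$, Eqs. (4) and (5) show that the plateau ends at $n=\frac12$. There the chemical potential rises by at least $(8-4k)\tau$, to leading order.

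When $U_{pd}=0$, Theorem 1 also determines the spectra of the doped holes exactly. The ground state is a product of $M$ identical plaquette singlets and a half-filled ground state of the remaining lattice. Each doped hole therefore adds the same discrete lines to the single-particle and optical spectra, at positions that do not depend on doping. The line for removing a hole and leaving the plaquette in its one-hole ground state lies at $\Delta_1-16\tau+O(\tau^2)$. To leading order it is separated from $\mu_*$ by the lattice energy $4k\tau$.

## VIII. Summary and Conclusions

We have determined the charge and lattice structure of the ground states of the adiabatic three-band Peierls-Hubbard model at strong coupling. The results extend those of Ref. [3] in three directions.

Firstly, the contracted plaquette is a global minimum among all displacement patterns, on lattices of any size. No assumption about the magnetic state is needed.

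Secondly, self-trapping is not inhibited by doping in this regime. Up to any doping below 1/2, every hole forms its own singlet polaron. Two doped holes never share a plaquette, and no free carrier remains.

Thirdly, the polarons pin the chemical potential. It lies within $16\tau$ of the oxygen level, near the edge of the gap. This agrees with the small shift found in Ref. [3], so polarons of this kind give a doping-independent Fermi level but not a midgap one.

The results have definite limits. They are asymptotic in $\tau$, and we have not computed $\tau_0$. The parameter set of Ref. [3] has $\tau\approx0.8$ and is not covered. In Theorem 1 the polarons reach the bound $x_j=1$, which is the limit of validity of the linear coupling. For partial contraction we have only the bounds of Theorem 2. We have not located the self-trapping threshold itself, nor found the spatial arrangement of the polarons, which is decided by energies of order $\tau^2$ or smaller. Finite ion mass and O-O hopping are not included.

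## References

[1] F. C. Zhang and T. M. Rice, Phys. Rev. B **37**, 3759 (1988).

[2] K. Yonemitsu, A. R. Bishop and J. Lorenzana, Phys. Rev. Lett. **69**, 965 (1992).

[3] A. Dobry, A. Greco, J. Lorenzana and J. Riera, *Polarons in the Three-Band Peierls-Hubbard Model: An Exact Diagonalization Study*, arXiv:cond-mat/9310044.

[4] J. W. Allen *et al.*, Phys. Rev. Lett. **64**, 595 (1990). For later data and a polaronic interpretation, see K. M. Shen *et al.*, arXiv:cond-mat/0407002.

[5] J. Lorenzana and A. Dobry, arXiv:cond-mat/9401025.

[6] P. Prelovšek, R. Zeyher and P. Horsch, arXiv:cond-mat/0510540.

[7] S. Li and S. Johnston, arXiv:1901.07612; M. Jiang *et al.*, arXiv:2012.01857.

[8] S. Aubry, G. Abramovici and J.-L. Raimbault, J. Stat. Phys. **67**, 675 (1992); L. Proville, arXiv:cond-mat/0109342.

[9] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

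[10] V. J. Emery and G. Reiter, Phys. Rev. B **38**, 4547 (1988).

[11] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[12] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[13] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[14] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
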